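# Characterization of the semi-classical limits of pure states for the Schrödinger-Poisson system via a superposition of microscopic collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, locally in time, the smooth phase-space densities that are semi-classical limits of pure states of the three-dimensional Schrödinger-Poisson system with strongly convergent fields. Every such limit obeys the local conservation of mass, momentum and energy. Conversely, under a positivity condition, every smooth density that obeys these five laws is such a limit on a short time interval, whether or not it solves the Vlasov equation. The proof builds exact solutions out of many rescaled copies of one scattering solution. The converse extends to the joint non-relativistic and semi-classical limit of the massive Klein-Gordon-Maxwell system.

## 1 Introduction

This paper concerns the semi-classical limit $\varepsilon\to0$ of the Schrödinger-Poisson (SP) system on $\mathbb R^3$,
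$$i\varepsilon\partial_t\psi^\varepsilon=-\frac{\varepsilon^2}2\Delta\psi^\varepsilon+\mathcal V[|\psi^\varepsilon|^2]\psi^\varepsilon,\qquad \mathcal V[\rho]=U*\rho,\quad U(x)=\frac{\varsigma}{4\pi|x|}.\tag{1.1}$$
The interaction is electrostatic for $\varsigma=1$ and gravitational for $\varsigma=-1$. The field is $\mathcal E[\rho]=-\nabla\mathcal V[\rho]$. One expects the Wigner transform
$$W^\varepsilon[\psi](x,v)=(2\pi)^{-3}\int e^{-iv\cdot y}\psi(x+\tfrac{\varepsilon y}2)\overline{\psi(x-\tfrac{\varepsilon y}2)}\,dy$$
to converge to a solution of the Vlasov-Poisson (VP) system
$$S[f]:=\partial_tf+v\cdot\nabla_xf+\mathcal E[\rho_f]\cdot\nabla_vf=0,\qquad \rho_f=\int f\,dv.\tag{1.2}$$

Lions and Paul [15] and Markowich and Mauser [17] proved this for *mixed* states whose Wigner transform is bounded in $L^2$. We refer to [13, 1] for later developments. Their assumption excludes a single wave function, that is, a *pure* state.

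For pure states, the limit is known in dimension one [25]. In dimension three it is known in the monokinetic regime, through modulated energies [24, 9]. Salvi [20] carried that method over to the massive Klein-Gordon-Maxwell (mKGM) system, and Ben Porat [4] treated the Maxwell-Schrödinger system. Which equation governs the limit of general pure states in dimension three has been a question since [15, 17]; see [5] and [20, Section 9].

We answer it for smooth limits, locally in time. *The only equations imposed on the limit are the five conservation laws.*

### 1.1 Physical context

The VP system is invariant under $h\mapsto\tau^{-2}h(t/\tau,x/\tau,v)$. This scaling multiplies the mass by $\tau$ and leaves the velocities unchanged. A cloud of mass $\tau$ that focuses to size $\tau$ therefore deflects its own particles by an amount independent of $\tau$.

If about $1/\tau$ such clouds focus at scattered points of spacetime, they act together as a collision operator. Few of them are focused at any given time, so they leave no trace in the field energy. We show that these microscopic collisions can be programmed to produce any conservative source.

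### 1.2 Notion of limit

**Definition 1.1.** A function $0\le f\in C_c^\infty([0,T]\times\mathbb R^6)$ is a *semi-classical limit of pure states on $[0,T]$* if there are solutions $\psi^\varepsilon\in C([0,T],H^\infty)$ of (1.1) such that, uniformly in $t\in[0,T]$ as $\varepsilon\to0$:

- (a) $W^\varepsilon[\psi^\varepsilon(t)]\to f(t)$ in $\mathcal D'(\mathbb R^6)$, and $\|\psi^\varepsilon(t)\|_2^2\to\int f(t)$;
- (b) $\|\mathcal E[|\psi^\varepsilon(t)|^2]-\mathcal E[\rho_f(t)]\|_2\to0$;
- (c) $\|\langle\varepsilon\nabla\rangle^{8/5}\psi^\varepsilon(t)\|_2+\|\mathcal V[|\psi^\varepsilon(t)|^2]\|_\infty=O(1)$.

These conditions allow no loss of mass, kinetic energy or field energy. Condition (c) also controls the energy flux.

**Definition 1.2.** A function of $v$ is *conservative* if it is orthogonal to $1,v_1,v_2,v_3,|v|^2$.

**Notation 1.1.** We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^3)$, and $M$ for the Hardy-Littlewood maximal operator. We use three standard facts.

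- **(F1)** For $1<p<\infty$ we have $\|\nabla\mathcal E[g]\|_p\le C_p\|g\|_p$, with $C_p=O(1/(p-1))$ as $p\to1$, and $M$ is bounded on $L^p$ [22]. A continuous $u\in W^{1,1}_{loc}$ satisfies $|u(x)-u(y)|\lesssim|x-y|(M\nabla u(x)+M\nabla u(y))$; see [6].
- **(F2)** Nonnegative $C_c^\infty$ data for (1.2) have global smooth solutions. On bounded time intervals, the size of the support is controlled by the supremum and the support of the data [19, 21]. Solutions with bounded spatial density are unique [16].
- **(F3)** If $F$ and $G$ are bounded in $L^2$, with supports in a fixed compact set, and $(\partial_t+v\cdot\nabla_x)F=\operatorname{div}_vG$, then $\rho_F$ is bounded in $H^{1/4}_{loc}$ in $(t,x)$ [8].

### 1.3 Outline of the paper

- Section 2 states the main theorem and describes the proof.
- Section 3 derives the conservation laws.
- Section 4 constructs a model collision and decomposes every conservative source.
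- Section 5 superposes the collisions into exact solutions of VP.
- Section 6 passes from VP to pure states, and Section 7 concludes the proof.
- Section 8 treats the mKGM system, and Section 9 discusses the result.

## 2 Main results

**Theorem 2.1.** *Let $\varsigma=\pm1$, let $0\le f\in C_c^\infty([0,T_0]\times\mathbb R^6)$, and set $S=S[f]$.*

*i) If $f$ is a semi-classical limit of pure states on $[0,T]$, then for all $t\in[0,T]$ and $x\in\mathbb R^3$,*
$$\int S(t,x,v)\,(1,v,|v|^2)\,dv=0.\tag{2.1}$$

*ii) Conversely, assume (2.1) on $[0,T_0]$. Assume also that $S$ is supported in $[0,T_0]\times K\times Q$, where $K$ is compact, $Q$ is a closed cube, and $f(0)>0$ on $K\times Q$. Then there is $T\in(0,T_0]$ such that $f$ is a semi-classical limit of pure states on $[0,T]$.*

### 2.1 Comment

The source $S$ can be chosen freely. Take any nonzero $0\le f_0\in C_c^\infty$, a set $K\times Q\subset\{f_0>0\}$, and a smooth conservative $S$ supported there. The local solution of $S[f]=S$ with datum $f_0$ is then a limit of pure states. Hence one initial Wigner measure gives rise to infinitely many smooth limits, all with the same energy.

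One may also take for $S$ a Boltzmann operator with a smooth symmetric kernel, supported where $x\in K$ and the four velocities lie in $Q$. The smooth solutions of this Vlasov-Poisson-Boltzmann system that are initially positive on $K\times Q$ are therefore limits of pure states for a short time. The same is true with the sign of the operator reversed.

The theorem also explains the special role of monokinetic data. For $f=\rho\,\delta_{v=u}$, the conservation laws form a closed system, the pressureless Euler-Poisson equations. For a density with a velocity spread they do not close, and point ii) shows that no further equation is available.

### 2.2 Idea of the proof

Point i) is a passage to the limit in the quantum conservation laws. Point ii) follows from two propositions. The first is the core of the paper.

**Proposition 2.1.** *Under the assumptions of point ii), there are $T>0$ and smooth nonnegative solutions $f^n$ of (1.2) on $[0,T]$, supported in a fixed compact set, such that uniformly in $t$,*
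$$f^n(t)\rightharpoonup f(t)\ \text{as measures},\qquad \|\mathcal E[\rho_{f^n}]-\mathcal E[\rho_f]\|_2\to0,\qquad \|\mathcal V[\rho_{f^n}]\|_\infty=O(1).$$

**Proposition 2.2.** *Every smooth, nonnegative, compactly supported solution $f$ of (1.2) on $[0,T]$ is a semi-classical limit of pure states. The potentials converge uniformly, and $\limsup_{\varepsilon\to0}\sup_t\|\langle\varepsilon\nabla\rangle^{8/5}\psi^\varepsilon\|_2$ is bounded in terms of the mass and the support of $f$ only.*

For Proposition 2.1, we start from one small scattering solution of VP that changes the stress tensor. A reproducing formula in the manner of Calderón writes every conservative source as a sum of the velocity jumps produced by its symmetric images. We place these collisions on a fine lattice of spacetime.

The difficulty is that the beam entering or leaving a collision is almost cold. The field of another collision may refocus it, and its density is then out of control. We therefore delete the trajectories along which the maximal function of the gradient of the field error has a large integral. This quantity is borrowed from Crippa and De Lellis [6]. The deletion is made self-consistent by a fixed point, and a linear $L^4$ estimate shows that the deleted mass tends to zero. A self-consistent selection of surviving trajectories also appears in the non-uniqueness construction of Huang, Wu and Xiong [11].

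For Proposition 2.2, we add up slightly more than $\varepsilon^{-3/2}$ wave packets [10] centered at random points. The sampling, and the Gronwall argument with rate $|\log\varepsilon|^{1/2}$, follow Lazarovici and Pickl [14].

## 3 Schrödinger-Poisson system

We prove point i). Write $\rho^\varepsilon=|\psi^\varepsilon|^2$, $J^\varepsilon=\varepsilon\operatorname{Im}(\overline{\psi^\varepsilon}\nabla\psi^\varepsilon)$ and $E^\varepsilon=\mathcal E[\rho^\varepsilon]$. For $p\in\{1,v_i,|v|^2/2\}$, the Wigner equation gives exactly
$$\partial_t\int pW^\varepsilon dv+\operatorname{div}_x\int v\,pW^\varepsilon dv=E^\varepsilon\cdot\int\nabla p\,W^\varepsilon dv.$$
By (a) and (c), the moments of degree at most three converge to those of $f$. It remains to pass to the limit in $\rho^\varepsilon E^\varepsilon$ and $J^\varepsilon\cdot E^\varepsilon$. The first equals $\varsigma\operatorname{div}(E^\varepsilon\otimes E^\varepsilon-\frac12|E^\varepsilon|^2\mathrm{Id})$, and so converges by (b).

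For the second, let $\varphi\in C_c^\infty((0,T)\times\mathbb R^3)$. Differentiate $\int\varphi\rho\mathcal V[\rho]$ in time and use $\partial_t\rho+\operatorname{div}J=0$. This gives
$$2\iint\varphi\,J\cdot\mathcal E[\rho]=\iint(\rho\,\partial_t\varphi+J\cdot\nabla\varphi)\mathcal V[\rho]+\iiint(\varphi(y)-\varphi(x))\,J(x)\cdot\nabla U(x-y)\,\rho(y).$$
The identity holds both for $\psi^\varepsilon$ and for $f$. On the right-hand side, the kernels are continuous off the diagonal and $O(|x-y|^{-1})$. Since $\rho^\varepsilon(t)$ and $J^\varepsilon(t)$ converge narrowly, only the region $|x-y|<\delta$ needs an estimate. We have
$$I_\delta:=\iint_{|x-y|<\delta}\frac{\rho^\varepsilon(x)\rho^\varepsilon(y)}{|x-y|}\lesssim\int\frac{|\xi|^2}{|\xi|^2+\delta^{-2}}|\widehat{E^\varepsilon}(\xi)|^2d\xi .$$
By (b), $\limsup_\varepsilon\sup_tI_\delta$ tends to $0$ with $\delta$. The same integral with $|J^\varepsilon(x)|$ in place of $\rho^\varepsilon(x)$ is $\lesssim I_\delta^{1/2}\|\mathcal V[\rho^\varepsilon]\|_\infty^{1/2}\|\varepsilon\nabla\psi^\varepsilon\|_2$, by the Cauchy-Schwarz inequality. This proves (2.1). ∎

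## 4 Vlasov-Poisson system

### 4.1 The model collision

The letter $C_0$ denotes constants that depend only on the function $h_0$ below.

**Proposition 4.1.** *There is $0\le h_0\in C_c^\infty(\mathbb R^6)$ with $\int h_0=1$ such that, for all small $\theta>0$, the solution $h$ of (1.2) with $h(0)=\theta h_0$ has the following properties.*

1. *Its field $e$ satisfies $\|\nabla^ke(t)\|_\infty\le C_0\theta\langle t\rangle^{-2-k}$ for $k\le2$ and $t\in\mathbb R$.*
2. *The velocities have limits $v^\pm$ as $t\to\pm\infty$. The images $\mu^\pm$ of $h_0$ under $v^\pm$ belong to $C_c^1(\mathbb R^3)$.*
3. *The function $D=\mu^+-\mu^-$ is conservative, and $\int v_1v_2D\,dv\ne0$.*

*Proof.* The first two points hold for any $h_0$, by the argument of Bardos and Degond [2], which we recall. Let $t\ge0$ and $s=1+t$. Assume, as a bootstrap, that $z\mapsto e(t,sz)$ has $C^{2,1/2}$ norm at most $A\theta s^{-2}$. For the characteristic issued from $(y+\xi,\xi)$, the map $\Xi=X(t)/s$ satisfies
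$$\Xi(t)=\xi+\frac ys+\int_0^t\frac{t-t'}s\,e(t',s'\Xi(t'))\,dt',\qquad s'=1+t'.$$
If $A\theta$ is small, then $\Xi-\xi-y/s=O(A\theta)$ in $C^{2,1/2}_\xi$. Hence
$$s^3\rho_h(t,sz)=\theta\int\Big(\frac{h_0(y+\xi,\xi)}{\det\nabla_\xi\Xi}\Big)\circ\Xi^{-1}(z)\,dy$$
is supported in a fixed ball and bounded by $C_0\theta$ in $C^{1,1/2}$. Schauder estimates close the bootstrap. Similarly, for each $y$, the map $\xi\mapsto v^+$ is $O(\theta)$-close to the identity in $C^2$, which gives point 2. Negative times are treated in the same way.

Mass, momentum and energy are conserved, and $\|e(t)\|_2\to0$. So $D$ is conservative.

As $\theta\to0$, dominated convergence shows that $(v^+-v^-)/\theta$ tends to the impulse along free trajectories. For two particles with relative position $b$ and relative velocity $w$, this impulse is
$$\kappa(b,w)=-\int_{\mathbb R}\nabla U(b+tw)\,dt=\frac{\varsigma\,b^\perp}{2\pi|w||b^\perp|^2},$$
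where $b^\perp$ is the component of $b$ orthogonal to $w$. After symmetrization,
$$\lim_{\theta\to0}\frac1\theta\int v_1v_2D\,dv=\frac12\iint(w_1\kappa_2+w_2\kappa_1)\,h_0(x,v)h_0(x',v'),\qquad b=x-x',\ w=v-v'.$$
The integral converges absolutely. Take $h_0=\frac12\beta(x)\beta(v)+\frac12\beta(x-\mathbf e_2)\beta(v-\mathbf e_1)$, with $\beta$ a narrow bump of integral one. Pairs from the same bump contribute zero, because exchanging $x$ and $x'$ reverses $\kappa$. For the other pairs $(w,b)$ is close to $\pm(\mathbf e_1,\mathbf e_2)$, so the integrand is close to $\varsigma/2\pi$. ∎

**Definition 4.1.** A *type* is a triple $\alpha=(\sigma,R,\iota)\in(0,1]\times SO(3)\times\{\pm1\}$. For $\tau>0$, the function
$$h_{\alpha,\tau}(t,x,v)=\sigma^{-3}\tau^{-2}\,h\Big(\frac{\iota t}\tau,\frac{\iota R^{-1}x}{\sigma\tau},\frac{R^{-1}v}\sigma\Big)$$
solves (1.2) and has mass $\theta\sigma^3\tau$. Its normalized outgoing and incoming velocity distributions $\mu_\alpha^\pm$ do not depend on $\tau$. Their difference is $D_\alpha=\iota\sigma^{-3}D(R^{-1}\cdot/\sigma)$.

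### 4.2 Decomposition of a conservative source

Let $P_1,\dots,P_5$ be a basis of the harmonic homogeneous quadratic polynomials.

**Lemma 4.1.** *A continuous conservative function $g$ supported in a cube can be written $g=\sum_iP_i(\partial)g_i$, with the $g_i$ continuous and supported in that cube. If $g$ is smooth in $v$ and in parameters, so are the $g_i$.*

*Proof.* A function on an interval is the sum of two terms. The first is a combination of a fixed bump and its first two derivatives, chosen to match the moments of order at most two. The second is the third derivative of a function supported in the interval. Applying this in each variable gives
$$g=p(\partial)\beta+\sum_{|a|=3}\partial^a\tilde g_a,$$
where $\deg p\le2$ and $\beta$ is a bump of integral one. Testing against $1$, $v$ and $|v|^2$ shows that $p$ is a harmonic homogeneous quadratic.

Finally, each cubic monomial lies in the ideal generated by the $P_i$. This is clear if it involves two different variables, and $\xi_1^3=\xi_1(\xi_1^2-\xi_2^2)+\xi_2(\xi_1\xi_2)$. ∎

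**Proposition 4.2.** *Let $S$ be as in point ii), and let $\mathcal O$ be a neighborhood of $K\times Q$. There are countably many types $\alpha$ and Lipschitz functions $w_\alpha(t,x,v)\ge0$ such that*
$$S=\sum_\alpha w_\alpha*_vD_\alpha,\qquad\sum_\alpha\sigma_\alpha^{-4}\|w_\alpha\|_{W^{1,\infty}}<\infty .$$
*The functions $w_\alpha$ and $w_\alpha*_v\mu_\alpha^\pm$ are supported in $[0,T_0]\times\mathcal O$.*

*Proof.* The linear form $P\mapsto\int PD$ on harmonic quadratics is nonzero by Proposition 4.1. The group $SO(3)$ acts irreducibly on that space, so the rotations of this form span the dual. The pairing $(P,P')\mapsto P(\partial)P'$ is non-degenerate. By Lemma 4.1, there are therefore finite linear combinations $D^1,\dots,D^5$ of rotations of $D$ with
$$D^k=\sum_iP_i(\partial)d_{ik},\qquad d_{ik}\in C_c(\mathbb R^3),\qquad\int d_{ik}=\delta_{ik}.$$

Set $D^k_\sigma=\sigma^{-3}D^k(\cdot/\sigma)$, and let $\mathcal K_\sigma$ be the convolution in $v$ with the matrix $\sigma^{-3}d_{ik}(\cdot/\sigma)$. For every smooth $G=(G_k)$,
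$$\sum_k\sigma^{-2}G_k*_vD^k_\sigma=\sum_iP_i(\partial)(\mathcal K_\sigma G)_i .\tag{4.1}$$
The operator $1-\mathcal K_\sigma$ has norm at most $C$ on each space $C^j$, with $C$ independent of $j$ and $\sigma$. It has norm $O(\sigma)$ from $C^{j+1}$ to $C^j$, and it enlarges supports by $O(\sigma)$.

Write $S=\sum P_i(\partial)G^0_i$ by Lemma 4.1. Set $\sigma_n=2^{-n}\sigma_0$ and $G^{n+1}=(1-\mathcal K_{\sigma_n})G^n$. Using the $O(\sigma)$ bound on the last $p$ factors gives $\|G^n\|_{C^2}\le C_p(2^{-p}C)^n$ for every $p$. So $G^n$ decays faster than any exponential. Summing (4.1) yields
$$S=\sum_{n,k}\sigma_n^{-2}G^n_k*_vD^k_{\sigma_n}.$$
The supports lie in $\mathcal O$ if $\sigma_0$ is small. To conclude, expand each $D^k$ and split the coefficients into positive and negative parts. The negative parts correspond to $\iota=-1$. ∎

## 5 Superposition of collisions

We prove Proposition 2.1. A threshold $c$, and then $\theta$, are chosen small depending only on $h_0$. Next we apply Proposition 4.2, with $\overline{\mathcal O}$ compact in $\{f(0)>0\}$. The time $T\le\min(1,T_0)$ is chosen last. Implicit constants may depend on $f$, $\theta$ and the $w_\alpha$, but not on $T$ or on the discretization.

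### 5.1 Discretization

Let $E=\mathcal E[\rho_f]$, and let $Z(t',t)$ be the flow of $(v,E)$ from time $t$ to time $t'$. Set $a^\pm=\sum_\alpha w_\alpha*_v\mu_\alpha^\pm$ and
$$f^+(t)=\int_0^ta^+(t')\circ Z(t',t)\,dt',\qquad f^-(t)=\int_t^Ta^-(t')\circ Z(t',t)\,dt'.\tag{5.1}$$
The function $f^-$ describes the particles that have yet to collide, and $f^+$ those that have collided.

Since $S=a^+-a^-$, the function $f^0=f-f^+-f^-$ is transported by $Z$, and it is Lipschitz uniformly in $T$. Moreover $f^-(0)=O(T)$ is supported within distance $O(T)$ of $\mathcal O$. Hence $f^0\ge0$ for small $T$.

Keep finitely many types and replace the convolutions by Riemann sums. This gives uniform approximations of $a^\pm$ of the form
$$a_I^\pm=\sum_{i=1}^Iw_i(t,x)\,\mu^\pm_{\alpha_i}(v-u_i),\qquad |u_i|\lesssim1,\qquad\sum_i\sigma_{\alpha_i}^{-4}\|w_i\|_\infty\lesssim1,$$
where the $w_i\ge0$ are continuous and supported in a fixed compact set. Define $f_I^\pm$ from $a_I^\pm$ by (5.1), and set $f_I=f^0+f_I^++f_I^-$. The number $\omega=\|f_I-f\|_{L^\infty}$ can be made as small as we wish.

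We fix this approximation and let a mesh $\ell$ tend to $0$. The symbols $o(1)$ and $O_I$ refer to this limit and may depend on the approximation.

**Definition 5.1.** For each $i$, we place a *collision* at every point of the lattice $\ell(\mathbb Z^4+(i/I,0))$ where $0<t<T$ and $w_i\ge\ell$. We number the collisions by $j\ge1$. Collision $j$ has a position $(t_j,x_j)$, and it inherits from $i$ a type $\alpha_j=(\sigma_j,R_j,\iota_j)$ and a velocity $u_j$. Its mass and time scales are
$$m_j=\ell^4w_i(t_j,x_j),\qquad \tau_j=\frac{m_j}{\theta\sigma_j^3},\qquad s_j(t)=\tau_j+|t-t_j| .$$
It is *active* at time $t$ if $|t-t_j|\le\delta:=\ell^{7/5}$.

We have $\ell^5\le\tau_j\le O_I(\ell^4)$. Distinct collision times differ by at least $\ell/I\gg\delta$.

The *model* of collision $j$ is the exact solution
$$h_{\alpha_j,\tau_j}\big(t-t_j,\ x-x_j-(t-t_j)u_j,\ v-u_j\big).$$
Let $\rho_j^{\rm mod}$ be its density and $e_j$ its field. Proposition 4.1 gives $\|\nabla^ke_j\|_\infty\le C_0\theta\sigma_j\tau_js_j^{-2}(\sigma_js_j)^{-k}$.

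We label the phase space at time $t_j$ by $z=(Y,\xi)$, where $(x,v)=(x_j+\sigma_j\tau_jY,\ u_j+\sigma_j\xi)$. The model at that time is the measure $m_jH_j(z)\,dz$, with $H_j(Y,\xi)=h_0(\iota_jR_j^{-1}Y,R_j^{-1}\xi)$. The *reference field* is
$$E_j=E+\mathbf 1_{j\text{ active}}\,e_j .$$

The background $f^0$ receives the index $j=0$. We set $t_0=0$, $x_0=u_0=0$, $\sigma_0=\tau_0=m_0=1$, $H_0=f^0(0)$ and $E_0=E$, and the background is never active.

For all $j\ge0$ and for small $T$,
$$\int_0^T\big(s_j\|\nabla E_j\|_\infty+\sigma_js_j^2\|\nabla^2E_j\|_\infty\big)dt\le C_0\theta.\tag{5.2}$$
Let $X_j^{\rm ref}(t;z)$ be the characteristics of $E_j$. Let $F_j^{\rm ref}$ be the transport of $m_jH_j\,dz$ along them, and $\rho_j^{\rm ref}$ its density. Let $B_j$ be a fixed ball containing the $2$-neighborhood of $\operatorname{supp}H_j$, the same for all $j\ge1$.

### 5.2 The cut-off

Let $\varrho$ be any bounded, compactly supported function on $[0,T]\times\mathbb R^3$. The field $\mathcal E[\varrho]$ is bounded and log-Lipschitz in $x$, so it has a measure-preserving flow. Let $X_j(t;z)$ be its characteristic with label $z$ at time $t_j$. Set
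$$\tilde E_j=\mathcal E[\varrho]-E_j,\qquad\Gamma_j=\sigma_j^{-1}|\tilde E_j|+s_j\,M\nabla\tilde E_j,\qquad q_j(t;z)=\Big|\int_{t_j}^t\Gamma_j(t',X_j(t';z))\,dt'\Big| .$$
A label $z\in B_j$ is *live* at time $t$ if $q_j(t;z)\le c$. We define
$$\tilde q_j=\min\big(c,\ q_j(0;\cdot)+q_j(T;\cdot)\big),\qquad\chi_j=1-\tilde q_j/c,\qquad d_j=\|\tilde q_j\|_{L^4(B_j)} .$$
Let $F_j$ be the transport of $m_j\chi_jH_j\,dz$ by the flow of $\mathcal E[\varrho]$, and $\rho_j$ its density. Only labels that are live at all times carry mass.

**Lemma 5.1.** *Write $\sigma=\sigma_j$ and $s=s_j(t)$. For all $j$ and $t$:*

1. *A live label satisfies $|X_j-X_j^{\rm ref}|\le C\sigma s\,q_j(t;z)$ and $|\dot X_j-\dot X_j^{\rm ref}|\le C\sigma q_j(t;z)$. In particular $|\dot X_j|\lesssim1$ and $|X_j-x_j|\lesssim s$.*
2. *The image under $X_j(t;\cdot)$ of the Lebesgue measure on the live labels has density at most $C(\sigma s)^{-3}$.*
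3. *We have $\|\rho_j(t)-\rho_j^{\rm ref}(t)\|_4\le Cm_j(\sigma s)^{-9/4}d_j$.*

*For $j\ge1$, the constant $C$ depends only on $h_0$. Moreover $\|\nabla^k\rho_j^{\rm ref}(t)\|_\infty\lesssim m_j(\sigma s)^{-3-k}$ for $k=0,1$.*

*Proof.* We drop the index $j$ from the trajectories. Take $t\ge t_j$ and foliate the labels by the sheets $Y=y+\xi$. For $t\le t_j$ one uses $Y=y-\xi$ instead. On a sheet,
$$X^{\rm ref}(t)=x_j+(t-t_j)u_j+\sigma(\tau_jy+s\xi)+\int_{t_j}^t(t-t')E_j(t',X^{\rm ref}(t'))\,dt' .$$
Set $\Xi=X^{\rm ref}/(\sigma s)$. By (5.2), $|\nabla_\xi\Xi-\mathrm{Id}|\le\frac14$ and $|\nabla_\xi^2\Xi|\le C_0$ on $\mathbb R^3$. So the image under $\Xi$ of $H_j\,d\xi$ has the bounded Lipschitz density $\nu=(H_j/\det\nabla\Xi)\circ\Xi^{-1}$. This gives the last claim.

Now set $g=(X-X^{\rm ref})/(\sigma s)$. It satisfies
$$g(t)=\frac1\sigma\int_{t_j}^t\frac{t-t'}s\big[E_j(X)-E_j(X^{\rm ref})+\tilde E_j(X)\big]dt' .$$
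By (5.2) we get $|g|\le2q_j(t;\cdot)$, and point 1 follows.

Let $\xi,\xi'$ be two live points of the sheet, and write $\mathsf d$ for the difference of the values at these points. At time $t'$, with $s'=s_j(t')$,
$$|\mathsf d[E_j(X)-E_j(X^{\rm ref})]|\le\|\nabla E_j\|_\infty\sigma s'|\mathsf dg|+2\|\nabla^2E_j\|_\infty(\sigma s')^2|g(\xi)||\xi-\xi'| .$$
By (F1),
$$|\mathsf d\tilde E_j(X)|\lesssim\big(M\nabla\tilde E_j(X(\xi))+M\nabla\tilde E_j(X(\xi'))\big)\,\sigma s'\,(|\xi-\xi'|+|\mathsf dg|).$$
For small $c$ and $\theta$, the terms containing $|\mathsf dg|$ can be absorbed. Hence
$$|g(\xi)-g(\xi')|\le C_0\big(q_j(t;\xi)+q_j(t;\xi')\big)|\xi-\xi'| .\tag{5.3}$$
So $\Xi+g$ is bi-Lipschitz on the live part of the sheet. Integrating in $y$ gives point 2.

For point 3, restrict $g$ to the set $A=\{\tilde q_j<c\}$ of the sheet. Extend it to $\mathbb R^3$ with $W^{1,\infty}$ norm at most $C_0c$. At almost every point of $A$, the extension is differentiable, $A$ has density one, and $\tilde q_j$ is approximately continuous. There, (5.3) gives $|\nabla g|\le C_0\tilde q_j$.

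The map $\Xi+g$ is a bi-Lipschitz homeomorphism of $\mathbb R^3$. At the point $(\Xi+g)(\xi)$, the density of the image of $\chi_jH_j\,d\xi$ differs from $\nu$ by at most
$$\Big|\frac{\chi_jH_j}{\det\nabla(\Xi+g)}-\frac{H_j}{\det\nabla\Xi}\Big|+|\nu(\Xi+g)-\nu(\Xi)| .$$
On $A$, this is at most $C\tilde q_j$. On the rest of $B_j$, it is at most $C=C\tilde q_j/c$. Outside $B_j$ it vanishes, because $g$ is small. We take the $L^4$ norm, integrate in $y$ and rescale. ∎

### 5.3 Fixed point

**Lemma 5.2.** *For each small $\ell$ there is $\varrho$ with $\varrho=\sum_{j\ge0}\rho_j$. The corresponding $F=\sum_jF_j$ is a bounded nonnegative solution of (1.2), supported in a compact set independent of $\ell$ and $I$.*

*Proof.* By Lemma 5.1, whatever $\varrho$ is, $\sum\rho_j$ is supported in a fixed ball and bounded by a constant $A_\ell$. The nonnegative functions with these two properties form a closed convex subset of $L^4([0,T]\times\mathbb R^3)$.

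On this set the map $\varrho\mapsto\sum\rho_j$ is compact by (F3), since $F$ and $\mathcal E[\varrho]$ are bounded for fixed $\ell$.

It is also continuous. If $\varrho_n\to\varrho$, the flows converge uniformly by Osgood's lemma, and the functions $\Gamma_j$ converge in $L^4$ by (F1). The flows preserve measure and have bounded velocities on $B_j$. Approximating $\Gamma_j$ by continuous functions, we see that $\tilde q_j$ converges in $L^1(B_j)$. So $\sum\rho_j$ converges weakly, and hence strongly by compactness. Schauder's theorem applies. ∎

### 5.4 The deleted mass is small

We now work at the fixed point. Set
$$\rho^\flat=\sum_{k\text{ not active}}\rho_k,\qquad\mathcal N=\int_0^T\|\rho^\flat-\rho_f\|_4\,dt .$$

**Lemma 5.3.** *Uniformly in $j\ge0$, we have $d_j\lesssim\sigma_j^{-1}\mathcal N+o(1)$.*

*Proof.* We decompose
$$\tilde E_j=\mathcal E[\rho^\flat-\rho_f]+\mathbf 1_{j\text{ active}}\,\mathcal E[\rho_j-\rho_j^{\rm mod}]+\sum_{k\ne j\text{ active}}\mathcal E[\rho_k].$$
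For almost every label, $\tilde q_j\le\int\mathbf 1_{\rm live}\Gamma_j(t,X_j)\,dt$. By point 2 of Lemma 5.1, for any $\varphi\ge0$,
$$\Big\|\int\mathbf 1_{\rm live}\,\varphi(t,X_j)\,dt\Big\|_{L^4(B_j)}\le C\int(\sigma_js_j)^{-3/4}\|\varphi(t)\|_4\,dt .$$
We apply this to the maximal function in $\Gamma_j$. For the other term of $\Gamma_j$, we use $\|\mathcal E[g]\|_\infty\lesssim r^{1/4}\|g\|_4$ for $g$ supported in a ball of radius $r$.

*The first term* contributes $\lesssim\sigma_j^{-1}\mathcal N$, by (F1).

*The second term.* On the active interval, we apply the proof of Lemma 5.1, without cut-off, to the reference field $e_j$ and the perturbation $E$. The corresponding $q$ is $O_I(\delta)$, which compares $\rho_j^{\rm ref}$ with $\rho_j^{\rm mod}$. Together with Lemma 5.1, this shows that $\rho_j-\rho_j^{\rm mod}$ is supported in a ball of radius $C_0\sigma_js_j$, and that
$$\|\rho_j-\rho_j^{\rm mod}\|_4\le C_0m_j(\sigma_js_j)^{-9/4}(d_j+o(1)).$$
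Its contribution is at most
$$C_0(d_j+o(1))\int\frac{m_j\,dt}{\sigma_j^3s_j^2}\le C_0\theta\,(d_j+o(1)).$$
We choose $\theta$ so small that this is absorbed.

*The third term.* An active $\rho_k$ is supported in a ball $B(x_k,C_1\delta)$. For $p=1+1/|\log\ell|$, we have $\|\rho_k\|_p\lesssim m_k$, because $\sigma_k\tau_k\ge\ell^5$. Thus $\|\nabla\mathcal E[\rho_k]\|_p\lesssim m_k|\log\ell|$. For $2C_1\delta\le|x-x_k|\lesssim1$, it follows that
$$|\mathcal E[\rho_k](x)|+M\nabla\mathcal E[\rho_k](x)\lesssim m_k|\log\ell|\,|x-x_k|^{-3}.$$
Here we use the pointwise decay of $\nabla\mathcal E[\rho_k]$ on balls of radius below $|x-x_k|/4$, and Hölder's inequality on larger balls.

At any given time, the active collisions share the same $t_k$, and their positions lie in $\ell\mathbb Z^3$. Outside the balls $B(x_k,2C_1\delta)$, the sum of these bounds is therefore $O_I(\ell^4\delta^{-3}|\log\ell|)$. The set of times at which some collision is active has measure $O_I(\delta/\ell)$. So the third term contributes $O_I(\ell^{1/5}|\log\ell|)$ along every live trajectory that avoids these balls.

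It remains to bound the measure of the labels that enter such a ball, with $k\neq j$ active, while still live. This cannot happen if $t_k=t_j$. Otherwise, consider the endpoint of $[t_k-\delta,t_k+\delta]$ nearest to $t_j$. At that time the label is live and within $O(\delta)$ of $x_k$. By point 2 of Lemma 5.1, such labels have measure $O_I(\delta^3s_j(t_k)^{-3})$.

For each of the $O_I(1/\ell)$ collision times, only $O_I(s_j(t_k)^3\ell^{-3})$ collisions are within reach. The total measure is thus $O_I(\delta^3\ell^{-4})=O_I(\ell^{1/5})$. On these labels we simply use $\tilde q_j\le c$. ∎

**Lemma 5.4.** *If $T$ is small, then $\mathcal N\lesssim\omega+o(1)$.*

*Proof.* For $k\ge1$, both $\rho_k$ and $\rho_k^{\rm ref}$ are bounded by a multiple of
$$b_k=m_k(\sigma_ks_k)^{-3}\mathbf 1_{|x-x_k|\le Cs_k}.$$
Counting lattice points gives, for every $t_*\le T$,
$$\sum_{\ell<|t-t_k|\le t_*}b_k\lesssim t_*+\ell,\qquad\sum_{|t-t_k|\le t_*}m_k\sigma_k^{-4}\lesssim t_*+\ell.\tag{5.4}$$

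*Step 1: the reference solution.* When $|t-t_k|=\delta$, the reference trajectories are within $O(\delta)$ of $x_k$. Their velocities are within $O_I(\delta+\tau_k/\delta)=o(1)$ of the asymptotic velocities of the model. Beyond these times they follow $Z$.

Hence, for $\pm(t-t_k)>\delta$, the measure $F_k^{\rm ref}(t)/m_k$ is $o(1)$-close, in the bounded Lipschitz distance, to the image of $\delta_{x_k}\otimes\mu_{\alpha_k}^\pm(\cdot-u_k)$ under $Z(t,t_k)$. Summing over $k$ gives Riemann sums for (5.1). Therefore
$$\sum_{k\ge0}F_k^{\rm ref}(t)\rightharpoonup f_I(t)\quad\text{uniformly in }t.\tag{5.5}$$

For fixed $t_*>0$, the sums $\sum_{|t-t_k|>t_*}\rho_k^{\rm ref}$ are uniformly Lipschitz, by Lemma 5.1. With (5.4), this upgrades (5.5) to
$$\Big\|\rho_0^{\rm ref}+\sum_{|t-t_k|>\ell}\rho_k^{\rm ref}-\rho_{f_I}\Big\|_\infty=o(1).$$

*Step 2: collisions that are close in time.* In the sum $\sum_{\delta<|t-t_k|\le\ell}\rho_k$, at most $O_I(1)$ terms overlap. The fourth power of its $L^4_{t,x}$ norm is therefore $O_I(\ell^{-4}\ell^{16}\delta^{-8})=O_I(\ell^{4/5})$.

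*Step 3: the deviation from the reference.* By Hölder's inequality, (5.4), and Lemmas 5.1 and 5.3,
$$\Big\|\sum_{|t-t_k|>\ell}(\rho_k-\rho_k^{\rm ref})\Big\|_4^4\lesssim T^3\sum_k\int\frac{|\rho_k-\rho_k^{\rm ref}|^4}{b_k^3}\,dx\lesssim T^3\sum_{k\ge1}m_kd_k^4\lesssim T^4(\mathcal N+o(1))^4 .$$
Also $\|\rho_0-\rho_0^{\rm ref}\|_4\lesssim\mathcal N+o(1)$.

Integrating the three steps in time gives $\mathcal N\le CT\mathcal N+C\omega+o(1)$, with $C$ independent of $T$ and of the discretization. We choose $T$ with $CT\le\frac12$. ∎

### 5.5 Proof of Proposition 2.1

The last two lemmas give $\sum_jm_jd_j\lesssim\omega+o(1)$. By point 1 of Lemma 5.1 and (5.5), the bounded Lipschitz distance between $F(t)$ and $f(t)$ is then $\lesssim\omega+o(1)$, uniformly in $t$.

Split $\rho_F=\rho^{\rm far}+\rho^{\rm near}$, where $\rho^{\rm near}$ collects the collisions with $|t-t_k|\le\ell$. By (5.4), $\rho^{\rm far}\lesssim1$ and $\int\rho^{\rm near}\lesssim\ell$. Moreover
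$$|\mathcal V[\rho_k](t,x)|\lesssim\frac{m_k}{\sigma_k(s_k+|x-x_k|)} .$$
At most one collision lies within distance $\ell/(3I)$ of $(t,x)$. It contributes $\lesssim\theta\sigma_k^2\le1$ to $\mathcal V[\rho^{\rm near}]$, and the others contribute $O_I(\ell)$. Thus $\|\mathcal V[\rho_F]\|_\infty\lesssim1$, and
$$\|\mathcal E[\rho^{\rm near}]\|_2^2=\varsigma\int\rho^{\rm near}\,\mathcal V[\rho^{\rm near}]\lesssim\ell .$$

Let $\ell\to0$, and then $\omega\to0$, along a diagonal sequence. The densities $\rho^{\rm far}$ are bounded, supported in a fixed ball, and converge weakly to $\rho_f$. Their fields therefore converge in $L^2$, uniformly in $t$. This gives all the claims except smoothness.

Finally, fix one such $F$ and mollify $F(0)$. By (F2), the resulting smooth solutions have uniformly bounded densities and supports. By compactness and uniqueness they converge weakly to $F$, and their potentials, fields and flows converge uniformly. In particular their supports eventually lie within distance one of the support of $F$. One more diagonal extraction ends the proof. ∎

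## 6 From Vlasov-Poisson to pure states

We prove Proposition 2.2. The notation of Section 5 is no longer in use, and constants may depend on $f$ and $T$. Let $V^0=\mathcal V[\rho_f]$, and let $\mathfrak m>0$ be the mass of $f$.

Fix $\gamma=1/40$, an integer $k\ge10^4/\gamma$, and $\eta=\gamma/(100(k+2))$. Set
$$N=\lceil\varepsilon^{-3/2-\eta}\rceil,\quad m=\mathfrak m/N,\quad n=N\varepsilon^{3/2},\quad L=\varepsilon^{-\gamma/100},\quad\Lambda=|\log\varepsilon|^{1/2}.$$
Let $\Sigma^k$ be the space with norm $\sum_{|a|+|b|\le k}\|y^a\partial^b\cdot\|_2$. Its norm controls $\langle y\rangle^{k/3}\nabla^i$ in $L^\infty$ for $i\le k/3$.

### 6.1 Choice of the wave packets

Given points $z_j$ of phase space, let $(X_j,P_j)(t)$ be the characteristics of $V^0$ issued from them. Set $y_j=(x-X_j(t))/\sqrt\varepsilon$. Let $a_j^0$ solve
$$i\partial_ta+\tfrac12\Delta_ya=\Omega_j^0a,\qquad\Omega^0_j=\tfrac12\,y\cdot\nabla^2V^0(t,X_j)y,\qquad a(0)=\pi^{-3/4}e^{-|y|^2/2}.$$
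The $a_j^0$ are even Gaussians, bounded in the Schwartz class. Set $\rho^{\rm ref}=m\varepsilon^{-3/2}\sum_j|a_j^0(t,y_j)|^2$.

**Lemma 6.1.** *For small $\varepsilon$, one can choose at most $N$ points $z_j\in\operatorname{supp}f(0)$ with $m\sum\delta_{z_j}\rightharpoonup f(0)$ such that, for all $t\in[0,T]$:*

1. *$|X_j-X_l|+|P_j-P_l|\gtrsim\varepsilon^{1/2-\gamma}$ for $j\ne l$;*
2. *each ball of radius $\sqrt\varepsilon$ contains $O(n)$ of the points $X_j(t)$;*
3. *$\varepsilon^{i/2-1}\|\nabla^i(\mathcal V[\rho^{\rm ref}]-V^0)\|_\infty\le n^{-1/3}$ for $1\le i\le k$.*

*In addition,*
$$\int_0^T\sum_{j\ne l}\mathbf 1_{|X_j-X_l|\le2L\sqrt\varepsilon}\,|P_j-P_l|^{-4}\,dt\le N^2L^4\varepsilon^{1+\gamma}.\tag{6.1}$$

*Proof.* Draw $N$ independent points with law $f(0)/\mathfrak m$. We show that the claims hold with probability tending to one, after a few points are removed.

The quantity $\varepsilon^{i/2-1}\nabla^i\mathcal V[\rho^{\rm ref}](t,x)$ is a sum of independent terms of size $O(n^{-1}\langle y_j\rangle^{-2})$. Its variance is $O(1/n)$. By Bernstein's inequality, it is within $n^{-2/5}$ of its mean, except with probability $O(e^{-cn^{1/5}})$. A union bound over a grid of polynomial size makes this uniform in $(t,x)$, the region $|x|>1/\varepsilon$ being trivial. The same argument gives point 2.

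The Gaussians are even and normalized. So Taylor's formula shows that the mean of $\rho^{\rm ref}$ is $\rho_f+O(\varepsilon)$ in the Schwartz class. This gives point 3 with room to spare.

Call a pair *close* if $|z_j-z_l|<\varepsilon^{1/2-\gamma}$. This has probability $p\lesssim\varepsilon^{3-6\gamma}$. With high probability, the following three properties hold.

- There are at most $\varepsilon^{-8\gamma}$ close pairs.
- They are disjoint, because $N^3p^2\to0$.
- No two of them come within $\varepsilon^{10\gamma}$ of each other in space at any time, because $N^4p^2\varepsilon^{20\gamma}\to0$.

We remove all the close pairs. Point 1 follows, since the flow is bi-Lipschitz. For the removed points, $\sum\langle y_j\rangle^{-2}\lesssim1+\varepsilon^{1-28\gamma}\lesssim1$. So the removal changes the quantity in point 3 by only $O(1/n)$.

By point 1, only pairs with $|P_j-P_l|\gtrsim\varepsilon^{1/2-\gamma}$ appear in (6.1). The expectation of the sum over all such pairs is $\lesssim N^2(L\sqrt\varepsilon)^3\varepsilon^{\gamma-1/2}$. Markov's inequality gives (6.1). The weak convergence is the law of large numbers. ∎

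Set
$$\psi_j(0)=\sqrt m\,\varepsilon^{-3/4}a_j^0(0,y_j)e^{iP_j(0)\cdot(x-X_j(0))/\varepsilon}.$$
Let $\psi$ be the global solution of (1.1) with datum $\sum_j\psi_j(0)$, and let $V=\mathcal V[|\psi|^2]$. Let $\Pi$ be a smooth Fourier cut-off, equal to $1$ for $|\xi|\le n/\sqrt\varepsilon$ and to $0$ for $|\xi|\geq2n/\sqrt\varepsilon$. We define the $\psi_j(t)$ by the Hartree system
$$i\varepsilon\partial_t\psi_j=-\frac{\varepsilon^2}2\Delta\psi_j+V_1\psi_j,\qquad V_1=\mathcal V\Big[\sum_j|\psi_j|^2\Big]+\Pi\,\mathcal V[|\psi|^2-|\phi|^2],\qquad\phi=\sum_j\psi_j .$$
Like (1.1), this system conserves each $L^2$ norm and has a global Schwartz solution.

The remainder $r=\psi-\phi$ vanishes at $t=0$ and satisfies
$$i\varepsilon\partial_tr=-\frac{\varepsilon^2}2\Delta r+Vr+V_2\phi,\qquad V_2=V_{\rm off}+(1-\Pi)\mathcal V[g],\tag{6.2}$$
where
$$V_{\rm off}=\mathcal V\Big[\sum_{j\ne l}\psi_j\overline{\psi_l}\Big],\qquad g=2\operatorname{Re}(\bar\phi r)+|r|^2 .$$
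Thus the low frequencies of $g$ drive the packets, and only its high frequencies force $r$.

Let $(x_j,p_j)(t)$ be the characteristic of $V_1$ issued from $z_j$. After removing the classical action $\vartheta_j(t)$, we can write
$$\psi_j=\sqrt m\,\varepsilon^{-3/4}e^{i(\vartheta_j+p_j\cdot(x-x_j))/\varepsilon}\,a_j\Big(t,\frac{x-x_j}{\sqrt\varepsilon}\Big),\qquad i\partial_ta_j+\tfrac12\Delta a_j=\Omega_ja_j,$$
with
$$\Omega_j(t,y)=\varepsilon^{-1}\big[V_1(x_j+\sqrt\varepsilon y)-V_1(x_j)-\sqrt\varepsilon\,y\cdot\nabla V_1(x_j)\big].$$

We run a bootstrap on the two quantities
$$\mathfrak d=\max_j\Big(\frac{|x_j-X_j|}{\sqrt\varepsilon}+\frac{|p_j-P_j|}{\Lambda\sqrt\varepsilon}+\|a_j-a_j^0\|_{\Sigma^k}\Big),\qquad\mathfrak r=\|r\|_2+\|\varepsilon\nabla r\|_2 .$$
We assume
$$\mathfrak d\le n^{-1/4},\qquad\mathfrak r\le\varepsilon^{3/4+\gamma/4}.\tag{6.3}$$

Point 2 of Lemma 6.1 then gives $|\phi|+|\varepsilon\nabla\phi|\lesssim n^{1/2}$. By point 1, distinct packets are separated by $\gtrsim\varepsilon^{-\gamma}$ times their width, in position or in momentum. The bound in $\Sigma^k$ therefore gives
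$$\langle A\psi_j,\psi_l\rangle=O(\varepsilon^{10})\qquad(j\ne l),\tag{6.4}$$
when $A$ is $1$, $\langle\varepsilon\nabla\rangle^4$, or the Weyl quantization of a test function. In particular $\|\langle\varepsilon\nabla\rangle^2\phi\|_2\lesssim1$.

### 6.2 Propagation of the packets

For $1\le i\le k$, Bernstein's inequalities give
$$\varepsilon^{i/2-1}\|\nabla^i\Pi\mathcal V[g]\|_\infty\lesssim n^{i}\varepsilon^{-3/4}\|r\|_2+n^{i+1}\varepsilon^{-3/2}\|r\|_2^2\lesssim n^{-1}.$$

Next, write $\sum|\psi_j|^2-\rho^{\rm ref}=m\varepsilon^{-3/2}\sum b_j(y_j)$. Each $b_j$ has integral zero and satisfies $\|\langle y\rangle^8b_j\|_{H^k}\lesssim\mathfrak d$. The multipole expansion and interior elliptic estimates give
$$|\nabla\mathcal V[b_j]|\lesssim\mathfrak d\langle y\rangle^{-3},\qquad|\nabla^i\mathcal V[b_j]|\lesssim\mathfrak d\langle y\rangle^{-4}\quad(2\le i\le k).$$
By point 2 of Lemma 6.1, $\sum\langle y_j\rangle^{-3}\lesssim n\Lambda^2$ and $\sum\langle y_j\rangle^{-4}\lesssim n$. Together with point 3, this yields
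$$\varepsilon^{-1/2}\|\nabla(V_1-V^0)\|_\infty\lesssim\Lambda^2\mathfrak d+n^{-1/3},\qquad\varepsilon^{i/2-1}\|\nabla^i(V_1-V^0)\|_\infty\lesssim\mathfrak d+n^{-1/3}\quad(2\le i\le k).$$

The function $\Omega_j$ vanishes to second order at $0$, and its derivatives of order $2$ to $k$ are bounded. Its propagator is therefore bounded on $\Sigma^k$. Moreover
$$\|(\Omega_j-\Omega_j^0)a_j^0\|_{\Sigma^k}\lesssim\mathfrak d+n^{-1/3}.$$
Combining this with the equations of the characteristics, we obtain $\mathfrak d(t)\lesssim\int_0^t(\Lambda\mathfrak d+n^{-1/3})$. Hence $\mathfrak d\lesssim n^{-1/3}e^{C\Lambda}\ll n^{-1/4}$, which improves the first bound in (6.3).

### 6.3 Control of the remainder

*The interferences.* In the variable $y=y_j$, we have $\psi_j\overline{\psi_l}=m\varepsilon^{-3/2}e^{i\zeta\cdot y}A(y)$, with $\zeta=(p_j-p_l)/\sqrt\varepsilon$. The derivatives of $A$ up to order $k/3$ are $O(\langle y_j\rangle^{-k/3}\langle y_l\rangle^{-k/3})$. So the pairs with $|X_j-X_l|>2L\sqrt\varepsilon$ contribute $O(\varepsilon^{10})$ in total to $V_{\rm off}$ and to its gradient.

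For the other pairs, $|\zeta|\simeq|P_j-P_l|/\sqrt\varepsilon\gtrsim\varepsilon^{-\gamma}$. Set
$$\mathcal D=|\zeta|^{-2}(2i\zeta\cdot\nabla+\Delta),\qquad B=|\zeta|^{-2}\sum_{\nu<\nu_0}\mathcal D^\nu A,\qquad\nu_0=20/\gamma .$$
Then $-\Delta(e^{i\zeta\cdot y}B)=e^{i\zeta\cdot y}(A-\mathcal D^{\nu_0}A)$, and $\mathcal D^{\nu_0}A=O(\varepsilon^{20})$ in $L^1\cap L^\infty$. It follows that
$$|V_{\rm off}|+|\varepsilon\nabla V_{\rm off}|\lesssim\Theta+\varepsilon^{10},\qquad\Theta=m\sqrt\varepsilon\sum_{j\ne l}\frac{\mathbf 1_{|y_j|\le L}\mathbf 1_{|y_l|\le L}}{|P_j-P_l|^2}.$$
At each point, $\Theta$ has $O(n^2L^6)$ nonzero terms. So $\Theta\lesssim nL^6\varepsilon^{1+2\gamma}$. By the Cauchy-Schwarz inequality and (6.1),
$$\int_0^T\|\Theta\|_2^2\,dt\lesssim n^2L^6\cdot m^2\varepsilon\cdot L^3\varepsilon^{3/2}\cdot N^2L^4\varepsilon^{1+\gamma}\lesssim n^2L^{13}\varepsilon^{7/2+\gamma}.$$
Thus $\beta=n^{1/2}\varepsilon^{-1}\|\Theta\|_2+\varepsilon^9$ satisfies $\int_0^T\beta\lesssim\varepsilon^{3/4+2\gamma/5}$.

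*The high frequencies.* By Plancherel's theorem and Sobolev's inequality,
$$\|(1-\Pi)\mathcal V[g]\|_2\lesssim\varepsilon n^{-3/2}\|r\|_2+\varepsilon^{1/4}n^{-1/2}\|r\|_2^2,$$
$$\|\nabla(1-\Pi)\mathcal V[g]\|_2\lesssim\varepsilon^{1/2}\|r\|_2+\|r\|_{12/5}^2\lesssim\varepsilon^{1/4}\mathfrak r .$$
Using (6.3), we conclude that
$$\varepsilon^{-1}\|V_2\phi\|_2\lesssim\|r\|_2+\beta,\qquad\varepsilon^{-1}\|\varepsilon\nabla(V_2\phi)\|_2\lesssim\mathfrak r+\beta.\tag{6.5}$$

*The energy estimates.* Since $V$ is real, (6.2), (6.5) and Gronwall's lemma give $\|r\|_2\lesssim\varepsilon^{3/4+2\gamma/5}$.

For the gradient, split $V=V_r+V'$ with $V_r=\mathcal V[|r|^2]$. Hardy's inequality gives $\|V_r\|_\infty\lesssim\varepsilon^{-1}\mathfrak r^2\le\varepsilon^{1/2}$. Since $\|r\|_4\lesssim\varepsilon^{-3/4}\mathfrak r\le\varepsilon^{\gamma/4}$, we also have $\|\nabla V'\|_\infty\lesssim n$. The quantity
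$$\mathfrak e=\|r\|_2^2+\|\varepsilon\nabla r\|_2^2+\int V_r|r|^2$$
is comparable to $\mathfrak r^2$. It is conserved by (6.2) when $V'$ and $V_2$ are absent. Therefore
$$\Big|\frac{d\mathfrak e}{dt}\Big|\lesssim\mathfrak r\Big(\|\nabla V'\|_\infty\|r\|_2+\varepsilon^{-1}\|V_2\phi\|_2+\varepsilon^{-1}\|\varepsilon\nabla(V_2\phi)\|_2\Big)\lesssim\mathfrak r\,(n\|r\|_2+\mathfrak r+\beta).$$
Hence $\mathfrak r\lesssim n\varepsilon^{3/4+2\gamma/5}\ll\varepsilon^{3/4+\gamma/4}$. The bootstrap is closed, and (6.3) holds on $[0,T]$.

### 6.4 Proof of Proposition 2.2

By (6.3), (6.4) and Lemma 6.1, $W^\varepsilon[\psi(t)]$ has the same limit as $m\sum\delta_{(X_j,P_j)(t)}$, which is $f(t)$. The masses converge too. This is (a).

The density $\sum|\psi_j|^2$ is bounded and converges narrowly to $\rho_f$. So its potential converges uniformly and its field converges in $L^2$. Next, $V_{\rm off}\to0$ uniformly, and $\|\nabla V_{\rm off}\|_2^2\lesssim\|V_{\rm off}\|_\infty$. Finally, $g\to0$ in $L^1\cap L^2$. This proves (b) and the uniform convergence of $V$.

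By Hardy's inequality, $\|\nabla V\|_\infty\lesssim n+\|\nabla r\|_2^2\lesssim\varepsilon^{-1/2}$. Therefore
$$\frac d{dt}\|\varepsilon^2\Delta\psi\|_2\lesssim\|\nabla V\|_\infty\|\varepsilon\nabla\psi\|_2+\varepsilon\|\psi\|_6^3\lesssim\varepsilon^{-1/2}.$$
By interpolation, $\|\langle\varepsilon\nabla\rangle^{8/5}r\|_2\lesssim\mathfrak r^{2/5}\varepsilon^{-3/10}\to0$. On the other hand, (6.4) gives
$$\|\langle\varepsilon\nabla\rangle^2\phi\|_2^2\le\mathfrak m\sup_{\operatorname{supp}f}\langle v\rangle^4+o(1).$$
This proves (c) with the stated bound. ∎

## 7 Proof of Theorem 2.1

Point i) was proved in Section 3. For point ii), take the solutions $f^n$ of Proposition 2.1. For each $n$, Proposition 2.2 provides a family $\psi^{n,\varepsilon}$. The masses, supports and potentials of the $f^n$ are bounded uniformly in $n$. So the limit superior as $\varepsilon\to0$ of the quantity in (c) is bounded uniformly in $n$. If $n(\varepsilon)\to\infty$ slowly enough, then $\psi^{n(\varepsilon),\varepsilon}$ satisfies (a), (b) and (c) with limit $f$. ∎

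## 8 Massive Klein-Gordon-Maxwell system

With speed of light $c$, and in the Coulomb gauge $\operatorname{div}A=0$, the mKGM system reads
$$\begin{cases}(\varepsilon\partial_t+iA_0)^2\Phi=c^2(\varepsilon\nabla+iA/c)^2\Phi-c^4\Phi,\\ \Delta A_0=c^{-2}\operatorname{Im}\big(\bar\Phi(\varepsilon\partial_t+iA_0)\Phi\big),\\ (\Delta-c^{-2}\partial_t^2)A=c^{-1}\mathbb P\operatorname{Im}\big(\bar\Phi(\varepsilon\nabla+iA/c)\Phi\big),\end{cases}\tag{8.1}$$
where $\mathbb P$ is the projection on divergence-free fields. Its joint limit $\varepsilon\to0$, $c\to\infty$ toward VP is listed as open in [20, Section 9].

**Corollary 8.1.** *Let $\varsigma=1$, and let $f$ and $T$ be as in point ii) of Theorem 2.1. There is a function $c_0(\varepsilon)$ such that, for any choice of $c\ge c_0(\varepsilon)$, the system (8.1) has finite energy solutions satisfying, uniformly on $[0,T]$ as $\varepsilon\to0$,*
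$$W^\varepsilon[\Phi(t)]\to f(t)\ \text{in }\mathcal D',\qquad\|\nabla A_0+\mathcal E[\rho_f]\|_2\to0 .$$

*Proof.* Let $\psi^\varepsilon$ be given by Theorem 2.1. We take the data
$$\Phi(0)=\psi^\varepsilon(0),\qquad\varepsilon\partial_t\Phi(0)=-i\sqrt{c^4-c^2\varepsilon^2\Delta}\,\psi^\varepsilon(0),\qquad A(0)=\partial_tA(0)=0 .$$
For fixed $\varepsilon$, the scaling $\Phi=\varepsilon^{-1}\Phi'(t/\varepsilon,x/\varepsilon)$ reduces (8.1) to the case $\varepsilon=1$. The theorem of Bechouche, Mauser and Selberg [3, Theorem 1] (see also [18]) then applies. It states that, as $c\to\infty$, we have $e^{ic^2t/\varepsilon}\Phi\to\psi^\varepsilon$ in $L^\infty([0,T],H^1)$ and $A_0\to\mathcal V[|\psi^\varepsilon|^2]$ in $L^\infty([0,T],\dot H^1)$. We choose $c_0(\varepsilon)$ so that both errors are below $\varepsilon$ for $c\ge c_0(\varepsilon)$. ∎

## 9 Conclusion

Locally in time and under a positivity condition, the smooth semi-classical limits of pure states of SP are exactly the solutions of the five conservation laws. Proposition 2.1 says the same flexibility is already present in weak limits of smooth solutions of VP. This is an $h$-principle in the sense of [7], obtained through concentrations rather than oscillations. It is also analogous to the reverse Burnett problem of general relativity [12], in which high-frequency limits of exact solutions acquire a prescribed source.

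The result has the following limitations.

- **It is local in time.** Each particle takes part in at most one collision, and the beams must not be refocused by the macroscopic field. We do not know whether further constraints appear over long times.
- **It needs matter with a velocity spread where the source acts.** It says nothing about a fixed WKB datum after its first caustic.
- **It gives no rate**, and the sequences are built for the purpose. It does not contradict the use of SP as a model for VP with suitably chosen data, as in [23].
- **For mKGM it covers only the joint limit, with $c$ large depending on $\varepsilon$.** At fixed $c$, the setting of [20], the collisions radiate, and the estimates of Section 5 do not apply. We do not settle that case.
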